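\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Peel}{\mathsf{Peel}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{A Simple Constant Approximation of Arboricity\\ in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dai, Ghaffari, and Portmann that the arboricity $\lambda$ of an $n$-vertex graph can be approximated within a constant factor in $\tilde O(n/\lambda)$ time, given query access to its adjacency lists. Our algorithm achieves a factor of $64$ with high probability, using $O((n/\lambda)\log n)$ queries.

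The earlier algorithm copes with expensive recursive calls by running an infinite sequence of batches of repetitions, at geometrically decreasing speeds and with a majority vote in each batch. We replace this with one rule: to dispose of a sampled edge, recurse on \emph{both} endpoints, alternate between the two calls, and stop when either terminates. An edge then costs about as much as its cheaper endpoint, and the Chiba--Nishizeki inequality bounds the total cost in one step.
\end{abstract}

\tableofcontents

\section{Introduction and Related Work}

This paper concerns estimating how dense the densest part of a graph is, while reading only a small portion of the graph. The measure we use is the \emph{arboricity} $\lambda=\lambda(G)$, the least number of forests that together cover the edges of $G$. Degeneracy and maximum subgraph density agree with it up to constant factors, so a constant approximation of any one of the three serves for all. Many graph algorithms run faster when $\lambda$ is small, and several sublinear ones need a bound on $\lambda$ in advance; see \cite{CN85,ERS19} and the references in \cite{EMR22}.

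\paragraph{Computing the arboricity} If we may read the whole graph, then $\lambda$ can be found exactly in polynomial time \cite{Gab98}. A $2$-approximation takes only linear time, by repeatedly deleting, or \emph{peeling}, a vertex of minimum degree \cite{MB83}. The sublinear algorithms discussed below all imitate peeling on random samples.

\subsection{Setup}

\paragraph{The query model} The input is a simple graph on the vertex set $\{1,\dots,n\}$, where $n\ge2$ is known. In the \emph{incidence-list model}, a query asks either for the degree of a vertex $v$ or for the $i$-th neighbor of $v$. As usual, a query, an operation on $O(\log n)$-bit words, and the choice of a uniformly random index each take constant time.

\paragraph{How few queries can suffice?} A $c$-approximation requires $\Omega(n/(c\lambda))$ queries, as Eden, Mossel, and Ron \cite{EMR22} observed by adapting a construction of Bhattacharya et al.\ \cite{BHNT15}. The target is therefore $n/\lambda$, up to logarithmic factors.

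\subsection{Earlier algorithms, and our result}

Eden, Mossel, and Ron \cite{EMR22} reached this target with approximation factor $O(\log^2 n)$, and asked whether the factor could be reduced. Dai, Ghaffari, and Portmann \cite{DGP25} reduced it to a constant. Theirs is the only earlier proof of a constant factor that we know of.

\paragraph{Our result} We prove their main theorem, in the following explicit form, with a simpler algorithm and a much shorter analysis.

\begin{theorem}\label{thm:main}
For every constant $a\ge1$, there is a randomized algorithm in the incidence-list model with the following guarantee. On any $n$-vertex graph of arboricity $\lambda$, with probability at least $1-n^{-a}$, it returns a value $\hat\lambda$ with
\[
\lambda/64\le\hat\lambda\le\lambda
\]
after $O((n/\lambda)\log n)$ queries and $O((n/\lambda)\log^2 n)$ time. Both complexity bounds also hold in expectation.\footnote{For an edgeless graph, read $n/\lambda$ as $n$. As in \cite{EMR22,DGP25}, the complexity bounds are probabilistic, and they have to be. Some run on the edgeless graph makes $\Omega(n)$ queries, and it behaves identically for $\Omega(n)$ queries if we plant a clique on $\lfloor n/2\rfloor$ vertices that those queries do not touch.}
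\end{theorem}

\subsection{Method}

\paragraph{Peeling by sampling} To compare $\lambda$ with a threshold $k$, both earlier algorithms start from about $n/k$ random vertices. They try to peel a vertex $v$ by recursing on about $\deg(v)/k$ random neighbors, and they declare the arboricity large if a query budget runs out. The obstacle is that, even in a sparse graph, $v$ may sample a neighbor that is far more expensive to peel than $v$ itself. Eden et al.\ compute the costs of the sampled neighbors and discard the most expensive ones, which loses logarithmic factors in the approximation.

\paragraph{The approach of Dai et al., with staggered batches} The algorithm of \cite{DGP25} instead waits for a sample with no such neighbor. It uses two mutually recursive processes. One samples neighbors. The other runs infinitely many batches of the first, where batch $t$ has $2t-1$ copies, advances at speed $2^{1-t}$, and succeeds when most of its copies terminate. The analysis conditions on the first batch with enough good samples, bounds the overhead of the schedule, and solves the resulting recurrence by counting paths along a peeling order.

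\paragraph{Our approach, with a race on each edge} In peeling, an edge disappears as soon as \emph{either} endpoint is deleted. We use this literally. When $v$ samples a neighbor $u$, we race a call on $u$ against a fresh call on $v$ itself, and move on when one of them terminates. If $T(v)$ denotes the expected cost of $v$, then
\[
T(v)\le 1+\frac3k\sum_{u\in N(v)}\min\{T(u),T(v)\}.
\]
Summed over all edges, these minima total at most $\lambda\sum_vT(v)$. So the average cost is constant once $k\ge8\lambda$. There is a single process, and it needs no batches, speeds, or internal votes. The cost analysis needs no peeling order and no distinction between good and bad samples.

\paragraph{Roadmap} Section~\ref{sec:prelim} proves two standard facts about arboricity. Section~\ref{sec:main} gives the algorithm and its full analysis.

\subsection{Other related work}

\paragraph{What we inherit} The outer framework of sampling, a query budget, amplification, and a search over $k$ comes from \cite{EMR22,DGP25}. From \cite{DGP25} we also take the idea of interleaving recursive calls, and the idea of proving by induction that calls inside a dense subgraph are likely never to terminate. Our contribution is the race between the two endpoints of an edge and the cost analysis that it permits.

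\paragraph{Paying for the cheaper side} Alternating between two searches so as to pay only for the shorter one is a classical device. For example, Even and Shiloach \cite{ES81} search from both ends of a deleted edge. The bound on a sum of minima over edges is due to Chiba and Nishizeki \cite{CN85}, who applied it to degrees. In that form it also underlies a simple sublinear estimator of the average degree \cite{ERS19,ES26}. We apply it to the expected costs of the recursion.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation} The input graph is $G=(V,E)$, and $\lambda$ always denotes its arboricity. We write $N(v)$ for the set of neighbors of $v$, and $G[U]$ for the subgraph induced by $U\subseteq V$.

\paragraph{Sums of minima} The first fact will handle graphs of low arboricity. Its proof is the one Chiba and Nishizeki gave for $f=\deg$.

\begin{lemma}[\cite{CN85}]\label{lem:cn}
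Every function $f:V\to[0,\infty)$ satisfies
$\sum_{uv\in E}\min\{f(u),f(v)\}\le\lambda\sum_{v\in V}f(v)$.
\end{lemma}
\begin{proof}
Split $E$ into $\lambda$ forests and root every tree. Bound the term of each edge by the value of $f$ at its child endpoint. A vertex is the child endpoint of at most one edge in each forest.
\end{proof}

\paragraph{Core subgraph} The second fact, also well known, will handle graphs of high arboricity.

\begin{lemma}\label{lem:core}
If $\lambda\ge d$ for an integer $d\ge1$, then there is a nonempty set $U\subseteq V$ such that $G[U]$ has minimum degree at least $d$. In particular, $n\ge|U|>d$.
\end{lemma}
\begin{proof}
Otherwise we can delete all vertices one at a time so that each has at most $d-1$ remaining edges when it is deleted. Give these edges distinct colors from $\{1,\dots,d-1\}$. On any cycle, the two edges at the first deleted vertex get different colors. So each color class is a forest, and $\lambda\le d-1$, a contradiction.
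\end{proof}

\section{Main Result: A $64$-Approximation Algorithm}\label{sec:main}

\subsection{Algorithm}

\subsubsection{Outline}

Fix an integer threshold $k\in[1,n]$, and let $s=\lceil n/k\rceil$. A \emph{test} picks $s$ vertices independently and uniformly at random and runs the process $\Peel$ below on each of them, one after another. It answers YES if all $s$ calls terminate within $16s$ queries in total. Otherwise it stops after $16s$ queries and answers NO.

We will show that a test is likely to answer YES if $\lambda\le k/8$, and NO if $\lambda\ge4k$. Repetition and a search over $k$ then give the theorem.

\subsubsection{Main Module}

\begin{framed}
\noindent{\bf The process $\Peel(v)$.} Query $\deg(v)$. Then perform $\lfloor\deg(v)/k\rfloor$ \emph{rounds}, one after another, and terminate. Each round has two steps.
\begin{enumerate}
\item Query a uniformly random neighbor $u$ of $v$.
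\item Start two new calls, $\Peel(u)$ and $\Peel(v)$. Let them take turns making one query each, beginning with $\Peel(u)$. As soon as one terminates, abandon the other and end the round.
\end{enumerate}
\end{framed}

All random choices are independent, and all queries refer to the original graph. The queries of a call include those made inside its recursive calls, and a call terminates immediately upon its last query. Every call begins with a query of its own, so the next query is always well defined even though $\Peel(v)$ calls itself. Lemma~\ref{lem:time} spells out the bookkeeping.

\subsection{Discussion}

Informally, the new copy of $\Peel(v)$ is a timer. It cuts off the call on $u$ after about as long as $v$ itself ought to take, although the algorithm never computes that quantity. In a sparse graph, the timer keeps expensive neighbors from delaying $v$ for long. In a dense core, the timer and the call on $u$ each have a good chance of running forever, and one round in which both do is enough to stall $v$.

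Dai et al.\ point out that running $\Theta(\log n)$ copies of their recursion at equal speed is too costly, because the overhead multiplies from level to level. Our races have only two participants. The overhead per level is thus a constant, and the slack between $\lambda$ and $k$ absorbs it.

\subsection{Analysis}

Let $X_v\in\{1,2,\dots\}\cup\{\infty\}$ be the number of queries that $\Peel(v)$ makes if it is never interrupted. For round $i$ of this call, let $u_i$ be the sampled neighbor. Let $A_i$ and $B_i$ be the numbers of queries that the round's calls $\Peel(u_i)$ and $\Peel(v)$ would make if never interrupted. We regard the random choices of all potential calls as fixed in advance, so these variables are defined even if round $i$ is never reached.

The triples $(u_i,A_i,B_i)$ of different rounds are independent. Given $u_i=u$, the variables $A_i$ and $B_i$ are independent and are distributed as $X_u$ and $X_v$, respectively.

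\begin{observation}\label{obs:cost}
Let $r=\lfloor\deg(v)/k\rfloor$ and $M_i=\min\{A_i,B_i\}$. Then
\[
1+\sum_{i=1}^{r}M_i\;\le\;X_v\;\le\;1+3\sum_{i=1}^{r}M_i .
\]
\end{observation}
\begin{proof}
There is one initial degree query. Round $i$ makes one neighbor query, followed by $2M_i-1$ or $2M_i$ queries in the race. Since $M_i\ge1$, its total lies between $M_i$ and $3M_i$.
\end{proof}

\subsubsection{Low-Arboricity Case}

We truncate costs at the budget, so that all expectations are finite from the start.

\begin{lemma}\label{lem:low}
Suppose $\lambda\le k/8$. Let $b=16s$ and $T(v)=\E[\min\{X_v,b\}]$. Then $\sum_{v\in V}T(v)\le4n$.
\end{lemma}
\begin{proof}
We have
\[
\min\{X_v,b\}\le1+3\sum_{i=1}^r\min\{A_i,B_i,b\}.
\]
Indeed, this is trivial if some $M_i\ge b$, and otherwise it follows from Observation~\ref{obs:cost}. Given $u_i=u$, the $i$-th summand has expectation at most $T(u)$ and also at most $T(v)$. Each neighbor $u$ is sampled in an expected $r/\deg(v)\le1/k$ rounds, so
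\[
T(v)\le1+\frac3k\sum_{u\in N(v)}\min\{T(u),T(v)\}.
\]
Let $S=\sum_vT(v)$. Summing over $v$ counts each edge twice, and Lemma~\ref{lem:cn} gives
\[
S\;\le\;n+\frac6k\sum_{uv\in E}\min\{T(u),T(v)\}\;\le\;n+\frac{6\lambda}{k}S\;\le\;n+\frac34S .
\]
Since $S\le nb$ is finite, $S\le4n$.
\end{proof}

\begin{corollary}\label{cor:low}
If $\lambda\le k/8$, a test answers YES with probability at least $3/4$.
\end{corollary}
\begin{proof}
Let $Y_1,\dots,Y_s$ be the uninterrupted costs of the test's $s$ calls, and let $Z=\sum_j\min\{Y_j,b\}$. The starting vertices are uniform, so $\E[Z]\le4s=b/4$ by Lemma~\ref{lem:low}. The answer NO implies $Z\ge b$, which has probability at most $1/4$ by Markov's inequality.
\end{proof}

\subsubsection{High-Arboricity Case}

\begin{lemma}\label{lem:high}
Suppose $G[U]$ has minimum degree at least $4k$. Then $\Pr[X_v\le t]\le1/2$ for every $v\in U$ and every integer $t\ge0$.
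\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ holds because $X_v\ge1$. Let $t\ge1$, $v\in U$, and $d=\deg(v)\ge4k$. In each round, $u_i\in U$ with probability at least $4k/d$. Given any such $u_i$, the induction hypothesis shows that $A_i$ and $B_i$ each exceed $t-1$ with probability at least $1/2$, and they are independent. Hence $\Pr[M_i>t-1]\ge k/d$.

By Observation~\ref{obs:cost}, $X_v\le t$ requires $M_i\le t-1$ in all $r\ge d/k-1$ rounds. The rounds are independent, so
\[
\Pr[X_v\le t]\le(1-k/d)^{r}\le e^{-1+k/d}\le e^{-3/4}<1/2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:high}
If $\lambda\ge4k$, a test answers NO with probability at least $3/4$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:core} provides a set $U$ as in Lemma~\ref{lem:high}, with $|U|>4k$. Each of the $s$ calls, independently, starts in $U$ and needs more than $16s$ queries with probability at least $|U|/(2n)\ge2k/n$. So the answer is YES with probability at most $(1-2k/n)^s\le e^{-2}<1/4$.
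\end{proof}

\subsubsection{Wrap Up}

\begin{lemma}\label{lem:time}
A test always uses $O(n/k)$ queries and $O((n/k)\log n)$ time.
\end{lemma}
\begin{proof}
The query budget is $16s\le32n/k$. For each active call we store its vertex, its degree, the number of rounds left, pointers to its two current children, and a bit saying whose turn it is. To make the next query, follow these bits down from the top-level call until reaching a call whose own degree or neighbor query is due. Make that query and walk back up, flipping the bits and ending the round of any call whose child has just terminated. This takes constant time per level.

When a child makes its $q$-th query, its rival has made at least $q-1$ queries and its parent has made at least two of its own. So the parent's count exceeds $2q$. A query at depth $j$ therefore means that the top-level call has made at least $2^j$ queries, and so $j\le\log_2(16s)=O(\log n)$.
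\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a threshold $k$, the \emph{comparator} returns the majority answer of $\ell$ independent tests, where $\ell$ is the least odd integer with $\ell\ge8(a+1)\ln n$. Call it \emph{wrong} if it answers NO although $\lambda\le k/8$, or YES although $\lambda\ge4k$. By Corollaries~\ref{cor:low} and~\ref{cor:high} and Hoeffding's inequality, it is wrong with probability at most $e^{-\ell/8}\le n^{-a-1}$.

Run the comparator for $k=2^{\lfloor\log_2n\rfloor},\dots,4,2,1$, in this order. At the first NO, stop and output $k/8$. If every answer is YES, query all degrees, and output $1$ if $G$ has an edge and $0$ otherwise.

With probability at least $1-n^{-a}$, no comparator is wrong. Assume this. If we stop at $k$, the answer NO gives $\lambda>k/8$. Also $\lambda<8k$: either the comparator answered YES at $2k$, or $k$ is the first threshold and $\lambda<n<2k$. Hence $\lambda/64<k/8<\lambda$. If every answer is YES, then the answer at $k=1$ gives $\lambda<4$. The output is again valid, and the $n$ final queries are within the claimed bounds.

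In both cases the last threshold used exceeds $\lambda/8$. Summing the bounds of Lemma~\ref{lem:time} over the geometric sequence of thresholds gives $O(\ell n/\lambda)$ queries and $O((\ell n/\lambda)\log n)$ time, as required. Finally, every execution uses $O(\ell n)$ queries and $O(\ell n\log n)$ time. Since the failure probability is at most $1/n\le1/\lambda$, the claimed bounds hold in expectation too.
\end{proof}

\end{document}
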